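\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ka}{\kappa}

\begin{document}

\title{The generalized Dirichlet to Neumann map for the KdVII equation with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the KdVII equation on the positive half-line one prescribes $q(x,0)$, $q(0,t)$ and $q_x(0,t)$, and the generalized Dirichlet to Neumann map returns $q_{xx}(0,t)$. Treharne and Fokas expressed this map, for Schwartz initial data, through a nonlinear system whose solvability they left open. We settle the solvability of the global relation for every real, locally square integrable initial condition, with no assumption at infinity, and for smooth boundary conditions of any size. The global relation has a solution on $[0,T)$ if and only if $T\le T^*$, and this solution is unique. Here $T^*$ is the threshold for the convergence of $\int_{-\infty}^0\exp(8T|\lambda|^{3/2})\,d\rho(\lambda)$, and $\rho$ is the spectral measure of the initial condition. If the initial Schr\"odinger operator is bounded below, the map is given by a single quadratic Volterra equation and the initial-boundary value problem has a unique global smooth solution. Moreover $|q_{xx}(0,t)|\le C(\Lambda^4+t^{-4/3})$, where $\Lambda$ depends on the initial condition only through the bottom of its spectrum. As a consequence, all smooth time-periodic boundary conditions are taken by a time-periodic solution.
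\end{abstract}

\section{Introduction}

The Korteweg--de Vries equation
\begin{equation}\label{kdv}
q_t+cq_x-q_{xxx}+6qq_x=0,\qquad 0<x<\infty,
\end{equation}
describes shallow water waves with dominant surface tension and is called KdVII in \cite{TF}. After a reflection it is the usual KdV equation on the left half-line. Two boundary conditions can be prescribed, but the transform method of Fokas \cite{F97,F02} needs three boundary values. The missing one has to be found from the \emph{global relation}.

Building on \cite{BFS}, Treharne and Fokas \cite{TF} solved this relation for $q_{xx}(0,t)$ in terms of the kernels of a Gelfand--Levitan--Marchenko representation. Their formula is coupled to a system for six kernel functions, and they pointed out that this system had not been analysed rigorously. Lenells \cite{L} later removed the kernels for the other version of the equation, KdVI, and obtained a perturbative scheme. Both papers assume Schwartz initial data. PDE methods also require decay: the problem is locally well posed in $H^s$ for $-3/4<s<3/2$, $s\neq1/2$ \cite{H}, and globally for $s\ge0$ \cite{Fam}. Sakhnovich \cite{Sa} derived the evolution of the Weyl function for solutions of \eqref{kdv} that are assumed to exist and to be bounded, and applied it to the boundary conditions $q=q_{xx}=0$.

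More is known on the whole line. Grudsky and Rybkin \cite{GR} allow data that are essentially bounded below, but otherwise arbitrary, on one side. Kong, Kotani and Zhang \cite{KKZ} construct global flows when the negative spectrum has exponential moments of all orders and the Weyl functions have suitable expansions. These constructions use the explicit evolution of spectral data, which is unavailable in the presence of a boundary.

In this paper we determine exactly when the global relation for \eqref{kdv} can be solved. We also obtain bounds for its solution that are uniform in time and in the initial condition. The argument rests on two facts. In a suitable sector of the spectral plane, the equation for the Weyl function is of parabolic type. In addition, the flux of a Miura-type conservation law through $x=0$ has a favourable sign and does not contain the unknown boundary value. Local smoothing goes back to Kato \cite{Ka}, and its use at the level of the Miura transformation to Tsutsumi \cite{Ts}; see also \cite{KV}.

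The results are stated in Section~\ref{main}. Section~\ref{volt} derives the Volterra equation, Section~\ref{apriori} contains the a priori estimates, and Section~\ref{d2n} solves the global relation. Section~\ref{concl} discusses the scope of the results. Appendix~A collects the facts that we need about Weyl functions, and Appendix~B gives the linear limit.

\subsection{Notations and Assumptions}
\begin{itemize}
\item The constant $c$ is real, and $q_0=q(\cdot,0)$ is real and belongs to $L^2_{\loc}[0,\infty)$.
\item We write $g_j(t)=\partial_x^jq(0,t)$. The given functions $g_0,g_1\in C^\infty[0,\infty)$ are real. They need not be compatible with $q_0$.
\item $L(t)$ is the operator $-\partial_x^2+q(x,t)$ with the Dirichlet condition at $x=0$, and $L_0=L(0)$. In the limit circle case any self-adjoint condition at infinity is fixed.
\item We use three spectral variables, $\ka$, $z=\ka^2$ and $\zeta=8\ka^3$, with $\re\ka>0$. A function of one is regarded as a function of the others.
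\item A Herglotz function is an analytic map of $\im z>0$ into itself. It is extended to $\im z<0$ by reflection.
\item $\Omega$ is the closed sector $|\arg(\zeta-100)|\le3\pi/4$. On $\Omega$ we have $|\ka|>2$ and $|\arg\ka|<\pi/4$. The contour $\Sigma\subset\Omega$ consists of the rays $\arg(\zeta-200)=\pm2\pi/3$, oriented upwards.
\item $X_b$ is the space of functions continuous on $\Omega$ and analytic in its interior, with finite norm $\|f\|_b=\sup_\Omega|\ka|^{-b}|f|$. We put $X=X_{-1/2}$ and $\|f\|=\|f\|_{-1/2}$.
\end{itemize}

\section{The Main Result}\label{main}

Let $\psi$ be the Weyl solution of $\psi_{xx}=(q_0+z)\psi$. The Weyl function $m_0=-\psi_x(0)/\psi(0)$ is Herglotz, and
\begin{equation}\label{herg}
m_0(z)=\text{const}+\int\Big(\frac{\lambda}{1+\lambda^2}-\frac1{\lambda+z}\Big)d\rho(\lambda),
\end{equation}
where $\rho$ is the spectral measure of $L_0$. For Schwartz data, $m_0=\ka(a-b)/(a+b)$, where $a(k),b(k)$ are the spectral functions of \cite{TF} and $\ka=ik$. The $t$-part of the Lax pair at $x=0$ is equivalent to the Riccati equation
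\begin{equation}\label{ric}
m_t=B\,(m^2-z-g_0)-2g_1m-g_2,\qquad B=4z-2g_0-c .
\end{equation}
The global relation expresses the fact that this equation carries the Weyl function of $L_0$ into that of $L(t)$. We use it in the following form, which makes sense without decay.

\medskip\noindent\textbf{Definition.} {\it A real function $g_2\in C(0,T)$, with $g_2=O(t^{-5/6})$ as $t\downarrow0$, solves the global relation on $[0,T)$ if the solution of \eqref{ric} with $m(0,z)=m_0(z)$ exists and is Herglotz in $z$ for $0\le t<T$.}

\medskip
The singularity at $t=0$ accommodates rough or incompatible data.

\subsection{The Volterra representation of $m(t,z)$}

Define $\mu,\nu,\eta$ by
\[
m=\ka+\mu,\qquad \mu=\frac{g_0}{2\ka}+\frac{g_1}{4\ka^2}+\nu,\qquad \eta=2\ka\mu-g_0 .
\]
Since $m^2-z-g_0=\eta+\mu^2$, equation \eqref{ric} becomes
\begin{equation}\label{ode}
\nu_t=\zeta\nu+F-h,\qquad h=g_2-g_0^2,
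\end{equation}
where
\begin{equation}\label{F}
F=\eta^2-c\eta-(2g_0+c)\mu^2-2g_1\mu-\frac{\dot g_0}{2\ka}-\frac{\dot g_1}{4\ka^2}.
\end{equation}
Thus $F$ is a quadratic polynomial in $\nu$ with \emph{known} coefficients. Given $\Lambda>0$, let
\begin{equation}\label{S}
(S(t)f)(\zeta)=\frac1{2\pi i}\int_{\Lambda^3\Sigma}e^{tp}\,\frac{f(p)-f(\zeta)}{\zeta-p}\,dp,\qquad
\ell(t)f=\frac1{2\pi i}\int_{\Lambda^3\Sigma}e^{tp}f(p)\,dp .
\end{equation}
The Volterra equation is
\begin{equation}\label{V}
\nu(t)=S(t)\nu(0)+\int_0^tS(t-s)F(s)\,ds,
\end{equation}
where $\nu(0)$ is determined by $m_0$, $g_0(0)$ and $g_1(0)$.

\subsection{The generalized Dirichlet to Neumann map for semibounded data}

\begin{theorem}\label{T1}
Suppose that $L_0$ is bounded below.

\emph{(a)} There is exactly one real solution $q$ of \eqref{kdv} with the following properties: it is $C^\infty$ for $x\ge0$, $t>0$; it has the boundary values $g_0,g_1$; it tends to $q_0$ in $L^2_{\loc}[0,\infty)$ as $t\downarrow0$; and $L(t)$ is bounded below uniformly on bounded time intervals. Its boundary value $g_2$ solves the global relation on $[0,\infty)$.

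\emph{(b)} Let $T\le\infty$ and $\Lambda>0$ be such that
\begin{equation}\label{Lam}
L_0\ge-\Lambda^2,\quad |c|\le\Lambda^2,\quad |g_j(t)|\le\Lambda^{j+2},\quad|\dot g_j(t)|\le\Lambda^{j+5}\qquad(j=0,1)
\end{equation}
for $0\le t<T$. Then \eqref{V} has exactly one solution on $[0,T)$ that is analytic in $\Lambda^3\Omega$ and has $\ka^{1/2}\nu$ bounded there, locally uniformly in $t$. In terms of this solution,
\begin{equation}\label{g2}
g_2(t)=g_0(t)^2+\ell(t)\nu(0)+\int_0^t\ell(t-s)F(s)\,ds .
\end{equation}

\emph{(c)} Under \eqref{Lam} we have, with an absolute constant $C$,
\begin{equation}\label{univ}
L(t)\ge-\Lambda^2,\qquad |g_2(t)|\le C\big(\Lambda^4+t^{-4/3}\big),\qquad 0<t<T .
\end{equation}
\end{theorem}

\begin{corollary}\label{per}
If $g_0$ and $g_1$ have a common period, then \eqref{kdv} has a smooth solution on $x\ge0$ with this period in $t$ and with these boundary values.
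\end{corollary}

\subsection{The generalized Dirichlet to Neumann map for arbitrary data}

Let
\begin{equation}\label{Tstar}
T^*=T^*(m_0)=\sup\Big\{T>0:\ \int_{-\infty}^0e^{8T|\lambda|^{3/2}}d\rho(\lambda)<\infty\Big\},\qquad \sup\emptyset=0 .
\end{equation}

\begin{theorem}\label{T2}
For every real $q_0\in L^2_{\loc}[0,\infty)$ and $0<T\le\infty$, the global relation has a solution on $[0,T)$ if and only if $T\le T^*$. The solution is unique.
\end{theorem}

These results are proved in Section~\ref{d2n}. The solution in Theorem~\ref{T2} is obtained, on successive time intervals, as the limit of \eqref{g2} for truncations of the spectral measure.

\begin{remark}{\rm
Theorem~\ref{T1} covers every $q_0$ that is bounded below, for instance periodic, step-like or arbitrarily fast growing data. For Schwartz data it replaces the six kernels of \cite{TF} by one scalar function, and the zeros of $a(k)$ need no separate treatment. If $c=g_0=g_1=0$ and $q_0\ge0$, then $|g_2(t)|\le Ct^{-4/3}$ with the \emph{same} constant for all $q_0$.}
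\end{remark}

\begin{remark}{\rm
The time $T^*$ does not depend on $c$, $g_0$ or $g_1$. For $q_0=-\alpha x$, $\alpha>0$, the density of $\rho$ is a constant multiple of $1/(\mathrm{Ai}^2+\mathrm{Bi}^2)(-\lambda\alpha^{-2/3})$. Hence $T^*=1/(6\alpha)$ for every choice of the boundary conditions. This is also the blow-up time of the explicit solution $-\alpha(x-ct)/(1-6\alpha t)$.}
\end{remark}

\section{The Volterra representation of $m(t,z)$}\label{volt}

The problem is invariant under the rescaling
\[
q\mapsto\Lambda^{-2}q(x/\Lambda,t/\Lambda^3),\qquad c\mapsto c/\Lambda^2,\qquad m\mapsto\Lambda^{-1}m(t/\Lambda^3,\Lambda^2z).
\]
We call the data \emph{normalized} on $[0,T)$ if $|c|,|g_0|,|g_1|,|\dot g_0|,|\dot g_1|\le1$ there. In Sections~\ref{semi}, \ref{apriori} and \ref{sb} the data are normalized and $\Lambda=1$. All times are then taken in $[0,T)$, and the constants do not depend on $T$.

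\subsection{The analysis of equation \eqref{V}}\label{semi}

\begin{lemma}\label{LS}
Let $f\in X_b$ and $t>0$. If $-3\le a<0$ and $a<b$, or if $a=b=-1/2$, then
\begin{equation}\label{Sest}
\|S(t)f\|_a\le Ce^{300t}\,t^{-(b-a)/3}\|f\|_b .
\end{equation}
If $b>-3$, then $|\ell(t)f|\le Ce^{300t}t^{-1-b/3}\|f\|_b$. Furthermore,
\begin{equation}\label{Sid}
S(t)1=0,\qquad \partial_tS(t)f=S(t)(\zeta f)=\zeta S(t)f-\ell(t)f,
\end{equation}
and $S(t)f\to f$ pointwise as $t\downarrow0$ if $b<0$.
\end{lemma}

\noindent\textbf{Proof.}
The contour $\Sigma$ may be deformed into $\partial\Omega$. Points $p\in\Sigma$ and $p'\in\partial\Omega$ satisfy $|p-p'|\ge C^{-1}(|p|+|p'|)$. So for each $\zeta\in\Omega$ one of the two contours, say $\Sigma'$, satisfies $|\zeta-p|\ge C^{-1}(|\zeta|+|p|)$ for all $p\in\Sigma'$. We have
\begin{equation}\label{Srep}
(S(t)f)(\zeta)=\frac1{2\pi i}\int_{\Sigma'}\frac{e^{tp}f(p)}{\zeta-p}\,dp+\epsilon\,e^{t\zeta}f(\zeta),
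\end{equation}
where $\epsilon=1$ if $\zeta$ lies to the left of $\Sigma'$, and $\epsilon=0$ otherwise. On $\Sigma$ and to its left, $\re p\le300-|p|/2$. This bounds the last term as required. The integral is at most
\[
Ce^{300t}\|f\|_b\int_1^\infty\frac{e^{-tr/2}r^{b/3}}{|\zeta|+r}\,dr .
\]
For $a<b$ we use $(|\zeta|+r)^{-1}\le|\zeta|^{a/3}r^{-1-a/3}$. For $a=b=-1/2$ we drop the exponential in the integrand. This proves \eqref{Sest}, and the bound for $\ell$ is immediate. The identities \eqref{Sid} follow from $\int_\Sigma e^{tp}dp=0$. The last assertion follows from \eqref{Srep}, dominated convergence and Cauchy's formula. \hfill$\Box$

\medskip
By \eqref{F}, $F=a_2\nu^2+a_1\nu+a_0$ with
\begin{equation}\label{coef}
a_2=O(|\ka|^2),\qquad a_1=O(|\ka|),\qquad a_0=O(|\ka|^{-1}).
\end{equation}
The $t$-derivatives of the coefficients obey the same bounds locally in $t$. Hence
\begin{equation}\label{Fest}
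\|F\|_1\le C(1+\|\nu\|)^2,\qquad \|F\|_{-1/2}\le C(1+\|\nu\|_{-3/2})^2,
\end{equation}
with the corresponding Lipschitz estimates for differences.

\begin{proposition}\label{PV}
Let $\nu,\tilde\nu$ be continuous in $t\ge0$ for each $\zeta$, with $\|\nu(t)\|,\|\tilde\nu(t)\|\le N$. The constants below depend only on $N$ unless stated otherwise.

\emph{(a)} Suppose that $\nu_t=\zeta\nu+F+P-h$ for $t>0$, where $h(t)$ is continuous, and $P$ is continuous in $t$ and bounded in $X_1$. Then \eqref{V} holds with $F+P$ in place of $F$.

\emph{(b)} If $\nu,\tilde\nu$ solve \eqref{V} with additional terms $P,\tilde P$, then
\[
\|\nu(t)-\tilde\nu(t)\|\le Ce^{C_0t}\big(\|\nu(0)-\tilde\nu(0)\|+\sup\|P-\tilde P\|_1\big).
\]
For initial values of norm at most $N$, the iteration of \eqref{V} converges on an interval $[0,\tau(N)]$ to a solution of norm at most $C$.

\emph{(c)} If $\nu,\tilde\nu$ solve \eqref{ode} with continuous $h,\tilde h$, then \eqref{g2} holds, and
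\[
|h(t)|\le C(1+t^{-5/6}),\qquad |h(t)-\tilde h(t)|\le Ct^{-5/6}e^{C_0t}\|\nu(0)-\tilde\nu(0)\| .
\]

\emph{(d)} If in addition $h$ is smooth for $t>0$, then each derivative of $h$ is bounded on compact subsets of $(0,T)$ in terms of $N$, $g_0$ and $g_1$.
\end{proposition}

\noindent\textbf{Proof.}
(a) By \eqref{Sid}, $\partial_s[S(t-s)\nu(s)]=S(t-s)(F+P)(s)$. Integrate over $0<s<t$. The limits at the endpoints follow from \eqref{Srep} by dominated convergence.

(b) The operator $S(t)$ is bounded on $X$, and it maps $X_1$ to $X$ with norm at most $Ce^{300t}t^{-1/2}$. By \eqref{Fest}, the two assertions follow from Gronwall's inequality with the kernel $(t-s)^{-1/2}$ and from the contraction principle.

(c) Let $t\le1$. Since $F$ is bounded in $X_1$, equations \eqref{V} and \eqref{Sest} give $\|\nu(t)\|_{-3/2}\le Ct^{-1/3}$. Hence $\|F(t)\|_{-1/2}\le Ct^{-2/3}$. A second application gives $\|\nu(t)\|_{-3}\le Ct^{-5/6}$, and the right-hand side of \eqref{g2} is continuous and $O(t^{-5/6})$. By \eqref{Sid} and Fubini's theorem, the right-hand side of \eqref{V} satisfies \eqref{ode} with $g_2$ given by \eqref{g2}. This proves \eqref{g2}, and the same argument applies on any bounded interval. The same two steps for $\nu-\tilde\nu$ bound $h-\tilde h$. To obtain the bounds for $t>1$, start at time $t-1$ and use (b).

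(d) Suppose that for $i<j$ the functions $\partial_t^i\nu$ are bounded in $X_{-3}$ and the $\partial_t^ih$ are bounded, on compact subsets of $(0,T)$. For $j=1$ this has just been shown. By \eqref{ode}, $\partial_t^j\nu$ is bounded in $X_0$.

Let $w$ be a difference quotient in $t$ of $\partial_t^{j-1}\nu$. It lies in $X_{-3}$ and is bounded in $X_0$ uniformly in the step. It satisfies $w_t=\zeta w+F_w-h_w$, where $h_w$ is the difference quotient of $\partial_t^{j-1}h$. By \eqref{coef}, $|F_w|\le C|\ka||w|+C|\ka|^{-1}$. We repeat the proof of (c), starting from positive times. Successively, $F_w$ is bounded in $X_1$, $w$ in $X_{-3/2}$, $F_w$ in $X_{-1/2}$, and $w$ in $X_{-3}$; and $h_w$ is bounded. Letting the step tend to zero completes the induction. \hfill$\Box$

\subsection{The comparison solution}

The next lemma does not need normalized data.

\begin{lemma}\label{LM}
Let $g_2$ be continuous on $(0,T_1]$ and $O(t^{-5/6})$. If $K_0$ is large and $\ka$ lies in
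\[
G=\{|\arg\ka|\le\pi/8,\ |\ka|\ge K_0\},
\]
then the solution $M$ of \eqref{ric} with $M(T_1)=\ka$ exists on $[0,T_1]$ and is analytic in $\ka$. It satisfies $M-\ka=O(|\ka|^{-1/2})$ uniformly in $t$. On the ray $\arg\ka=\pi/4$, a solution with $m(0)-\ka=O(|\ka|^{-1/2})$ keeps this property uniformly on $[0,T_1]$.
\end{lemma}

\noindent\textbf{Proof.}
As long as $|\mu|\le1$, equation \eqref{ric} reads $\mu_t=\zeta\mu-g_2+O(|\ka|^2)$. In $G$ we have $\re\zeta\ge|\zeta|/3$ and we integrate backwards. On the ray we have $\re\zeta\le-|\zeta|/3$ and we integrate forwards. In both cases the result follows by continuity from
\[
\int_0^{T_1}e^{-|\zeta||t-s|/3}\big(s^{-5/6}+|\ka|^2\big)ds=O(|\ka|^{-1/2}).\tag*{$\Box$}
\]

\section{A priori estimates}\label{apriori}

In this section $q$ is a \emph{regular} solution of \eqref{kdv}: it is smooth in $t\ge0$ with values in every $H^s(0,\infty)$. We assume that $L_0\ge-a$ for some $a\in[1,2]$.

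\begin{lemma}\label{Lspec}
$L(t)\ge-a$ for all $t$.
\end{lemma}

\noindent\textbf{Proof.}
The negative spectrum of $L(t)$ consists of simple eigenvalues. Let $\varphi$ be a normalized eigenfunction with eigenvalue $-z\le-1$. With $B=4z-2q-c$, equation \eqref{kdv} gives
\[
q_t\varphi^2=\partial_x\Big[-B\varphi_x^2+B_x\varphi\varphi_x+\big((q+z)B-\tfrac12B_{xx}\big)\varphi^2\Big].
\]
The time derivative of the eigenvalue is therefore $\int q_t\varphi^2dx=(4z-2g_0-c)\varphi_x(0)^2>0$. So the lowest eigenvalue increases whenever it is at most $-1$. \hfill$\Box$

\medskip
It follows that the Weyl solution $\psi$ at $z=4$ has no zeros. Put
\[
u=-\psi_x/\psi-2,\qquad v=u^2-u_x,\qquad \gamma(t)=u(0,t).
\]
Then $q=v+4u$. By Lemma~A.2 and the Lax pair \eqref{lax}, $u$ satisfies
\begin{equation}\label{gard}
u_t=u_{xxx}-6u^2u_x-24uu_x-cu_x .
\end{equation}

\begin{lemma}\label{Luniv}
Let $R\ge1$ and $0<\delta\le1$. For $t\ge\delta$,
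\begin{equation}\label{L2}
\int_0^Rq(x,t)^2dx+\int_t^{t+1}\!\!\int_0^Rq_x^2\,dx\,ds\le C,
\end{equation}
where $C$ depends only on $\delta$ and $R$. For $0\le t\le1$ the same holds with $C$ depending on $R$ and on the norms of $q(\cdot,0)$ and $u(\cdot,0)$ in $L^2(0,R+2)$.
\end{lemma}

\noindent\textbf{Proof.}
Take $R\ge2$, and let $r=(R-x)_+$, $\phi=r^5$ and $\chi=-\phi'=5r^4$. Constants may depend on $R$.

\emph{The estimate for $u$.} Equation \eqref{gard} gives $(u^2)_t=\mathcal J_x$, where
\begin{align*}
\mathcal J&=2uu_{xx}-u_x^2-3u^4-16u^3-cu^2\\
&=-3v^2-2(uv)_x-16uv-8(u^2)_x-cu^2 .
\end{align*}
At $x=0$ we have $u_x=\gamma^2+4\gamma-g_0$ and $u_{xx}=2(\gamma+2)u_x-g_1$. The quartic and cubic terms in the first expression for $\mathcal J$ then cancel, leaving
\[
\mathcal J|_{x=0}=(16-2g_0-c)\gamma^2-2g_1\gamma-g_0^2 .
\]
Let $Y=\int\phi u^2dx$. Using the second expression and $v(0,t)=g_0-4\gamma$, we find
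\[
\dot Y+\phi(0)\mathcal J|_{x=0}+3\int\chi v^2
=2\chi(0)g_0\gamma+\int\big[(2\chi'-16\chi)uv+(8\chi'-c\chi)u^2\big].
\]
Since $16-2g_0-c\ge13$, it follows that
\begin{equation}\label{Y1}
\dot Y+\gamma^2+\int r^4v^2\le C+C\int r^2u^2 .
\end{equation}
Let $Z=\int r^3|u|^3$. By H\"older's inequality, $\int r^2u^2\le CZ^{2/3}$ and $Y\le CZ^{2/3}$. Multiplying $|u|^3=|u|v+\frac12(u|u|)_x$ by $r^3$ and integrating gives
\[
Z\le CZ^{1/3}\Big(\int r^4v^2\Big)^{1/2}+C\gamma^2+CZ^{2/3}.
\]
Hence $Z\le C(1+\gamma^2+\int r^4v^2)$. The last term of \eqref{Y1} can thus be absorbed, and for some $\varepsilon>0$
\begin{equation}\label{Y2}
\dot Y+\varepsilon\Big(Y^{3/2}+\gamma^2+\int r^4q^2\Big)\le C .
\end{equation}
In particular $Y(t)\le C(1+t^{-2})$, whatever the value of $Y(0)$, and also $Y(t)\le Y(0)+Ct$.

\emph{The estimate for $q$.} Let $E=\int\phi q^2dx$. From $(q^2)_t=\partial_x[(q^2)_{xx}-3q_x^2-4q^3-cq^2]$ we obtain
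\[
\dot E+3\int\chi q_x^2\le-2\phi(0)g_0g_2-4\int\chi q^3+C+C\int_0^Rq^2 .
\]
Put $f=r^2q$. Since $q\ge-4-u_x$ and $\|f\|_{L^\infty}^2\le2\|f\|_{L^2}\|f_x\|_{L^2}$,
\[
-\int qf^2\le4\|f\|_{L^2}^2+C|\gamma|+C\|u\|_{L^2(0,R)}\|f\|_{L^2}^{1/2}\|f_x\|_{L^2}^{3/2}.
\]
Young's inequality now gives
\begin{equation}\label{E1}
\dot E+\int r^4q_x^2\le-2\phi(0)g_0g_2+C(1+|\gamma|)+C\big(1+\|u\|^4_{L^2(0,R)}\big)\int_0^Rq^2 .
\end{equation}
Equation \eqref{ric} at $z=4$ shows that $g_2=-\dot\gamma+O(1+\gamma^2)$. So $\tilde E=E-2\phi(0)g_0\gamma$ satisfies
\begin{equation}\label{E2}
\frac{d\tilde E}{dt}+\int r^4q_x^2\le C(1+\gamma^2)+C\big(1+\|u\|^4_{L^2(0,R)}\big)\int_0^Rq^2 .
\end{equation}
Integrating $u_x=u^2+4u-q$ gives $|\gamma|\le C(1+\|u\|^2_{L^2(0,1)}+E^{1/2})$. Hence bounds for $E$ and for $\tilde E$ are equivalent once $u$ is bounded in $L^2(0,1)$.

Now use \eqref{Y2} with $R+1$ in place of $R$. It bounds $\|u\|_{L^2(0,R)}$ for times at least $\delta/2$. It also bounds the integrals of $E$ and of the right-hand side of \eqref{E2} over unit intervals of such times. For $t\ge\delta$, choose $s\in[t-\delta/2,t]$ with $E(s)\le C$ and integrate \eqref{E2} from $s$. This proves \eqref{L2} on $[0,R-1]$, which suffices. For the second assertion, integrate from $s=0$. \hfill$\Box$

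\begin{lemma}\label{Lint}
Suppose that a family of such solutions has $g_0,g_1,g_2$ bounded with all derivatives on compact subsets of $(0,T)$. Then the family is bounded with all derivatives on compact subsets of $[0,\infty)\times(0,T)$.
\end{lemma}

\noindent\textbf{Proof.}
By \eqref{kdv}, each $\partial_x^jq(0,t)$ is a polynomial in derivatives of $g_0,g_1,g_2$, and so is bounded. Suppose that $q$ is bounded in $L^\infty_tH^{j-1}(0,R)\cap L^2_tH^j(0,R)$ for every $R$, locally in $t>0$. For $j=1$ this is Lemma~\ref{Luniv}. Let $w=\partial_x^jq$. Integrating by parts, and using $\phi\le C\chi$ and $\chi^2\le C\phi$, we obtain
\[
\frac d{dt}\int\phi w^2+\int\chi w_x^2\le C+C\int_0^Rw^2+C\int\phi\,\big(\partial_x^j(q^2)\big)^2 .
\]
For $j=1$ the last integral is at most $4\|q\|^2_{L^\infty(0,R)}\int\phi w^2$, and the coefficient is integrable in $t$. For $j\ge2$ it is at most $C\|q\|^2_{L^\infty(0,R)}\|q\|^2_{H^j(0,R)}$, which is integrable in $t$. Starting from a time at which $\int\phi w^2$ is bounded, Gronwall's inequality gives the hypothesis for $j+1$. Time derivatives are then bounded by \eqref{kdv}. \hfill$\Box$

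\section{The generalized Dirichlet to Neumann map}\label{d2n}

\subsection{The solution of the global relation for semibounded data}\label{sb}

Let $\mathcal W$ be the set of Herglotz functions $m$ whose measure is supported in $[-1,\infty)$ and for which $m-\ka\in X$. By Lemma~A.1, it contains $m_0$ whenever $L_0\ge-1$.

\begin{proposition}\label{PW}
For every $m_0\in\mathcal W$ the global relation has a solution $g_2$ on $[0,T)$ with $m(t)\in\mathcal W$. For $t>0$, $m(t)$ is the Weyl function of a smooth solution of \eqref{kdv} with boundary values $g_0,g_1,g_2$. The norm $\|m(t)-\ka\|$ is bounded for all $t$ in terms of $\|m_0-\ka\|$, and for $t\ge1/2$ it is bounded by an absolute constant $C_*$.
\end{proposition}

\noindent\textbf{Proof.}
Let $q_0^{(n)}$ be the approximations of Lemma~A.3, and let $q^{(n)}$ be the corresponding regular solutions, which exist by (F4) of Appendix~A. By Lemmas~A.1 and A.2, their Weyl functions $m^{(n)}(t)$ solve \eqref{ric}, and Proposition~\ref{PV} applies to them. Part (b) bounds $\|m^{(n)}(t)-\ka\|$ on an interval $[0,\tau]$, where $\tau$ and the bound depend only on $\|m_0-\ka\|$. Lemmas~\ref{Lspec}, \ref{Luniv} and A.1 bound this norm for $t\ge\tau$, and they give an absolute bound for $t\ge1/2$.

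By parts (c) and (d), $|g_2^{(n)}|\le C(1+t^{-5/6})$ and all derivatives of $g_2^{(n)}$ are locally bounded for $t>0$. By Lemma~\ref{Lint}, a subsequence of $q^{(n)}$ converges with all derivatives, on compact subsets of $[0,\infty)\times(0,T)$, to a solution $q$. This solution has $L(t)\ge-1$. By (F1), $m^{(n)}(t)$ converges to its Weyl function $m(t)$. The functions $m^{(n)}(t,z)$ are bounded locally in $z$, uniformly in $t$ and $n$, and $g_2^{(n)}\to g_2$ in $L^1_{\loc}[0,T)$. We may therefore pass to the limit in the integrated form of \eqref{ric}. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{T1}.}
Rescale so that $\Lambda=1$ in \eqref{Lam}. In the preceding proof we can take $q_0^{(n)}\to q_0$ in $L^2_{\loc}$. Since $m_0^{(n)}(4)\to m_0(4)$, the functions $u^{(n)}(\cdot,0)$ converge locally uniformly. By Lemma~\ref{Luniv}, $q^{(n)}(t)$ is bounded in $L^2_{\loc}$ down to $t=0$. Equation \eqref{kdv} then shows that $q(t)\to q_0$ weakly. Moreover, \eqref{Y2}, \eqref{E1} and $g_2^{(n)}=O(t^{-5/6})$ give
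\[
\int\phi\,q(x,t)^2dx\le\int\phi\,q_0^2\,dx+Ct^{1/6},\qquad t\le1 .
\]
So the convergence is strong.

Consider any solution with the properties in (a), on a bounded time interval. Rescale so that the data are normalized and $L(t)\ge-1$. By (F1) and Lemmas~A.1 and A.2, its Weyl function is continuous at $t=0$, has $m-\ka$ bounded in $X$, and solves \eqref{ric}. Proposition~\ref{PV}(a),(b) shows that $m$ is unique, and (F2) that $q$ is unique. Since \eqref{Lam} holds on any bounded interval for large $\Lambda$, part (a) follows. Part (b) follows from Propositions~\ref{PV} and \ref{PW}.

The first bound in (c) is contained in Proposition~\ref{PW}. For the second, fix $t$ and rescale with $\Lambda+t^{-1/3}$. The data are then normalized, and the rescaled time $t'$ is at least $1$. On $[t'-\frac12,t']$ we have $\|m-\ka\|\le C_*$. Proposition~\ref{PV}(c) bounds the rescaled value of $g_2$ at $t'$ by an absolute constant, which is \eqref{univ}. \hfill$\Box$

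\medskip\noindent\textbf{Proof of Corollary~\ref{per}.}
Rescale so that the data are normalized and the period $t_p$ is at least $1$. The set $\mathcal C=\{m\in\mathcal W:\|m-\ka\|\le C_*\}$ is convex, and it is compact for locally uniform convergence. By Proposition~\ref{PW}, the map $m_0\mapsto m(t_p)$ sends $\mathcal C$ into itself.

This map is continuous. Indeed, if $m_0^{(n)}\to m_0$ in $\mathcal C$, then Proposition~\ref{PV}(c),(d) lets us extract limits of the corresponding solutions. By Proposition~\ref{PV}(a),(b), every such limit is the solution with initial value $m_0$. The Schauder--Tychonoff theorem gives a fixed point. The corresponding $m(t)$ is periodic by uniqueness, and so is $q$ by (F2). \hfill$\Box$

\subsection{The solution of the global relation for arbitrary data}

We no longer assume that the data are normalized. Let $\mathcal H$ be the set of Herglotz functions with $m-\ka=O(|\ka|^{-1/2})$ as $\ka\to\infty$ in $\pi/24\le\arg\ka\le\pi/4$. By Lemma~A.1 it contains the Weyl function of every $q_0\in L^2_{\loc}$. We prove Theorem~\ref{T2} for all $m_0\in\mathcal H$.

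In what follows, ``the rays'' are $\arg\ka=\pm\pi/12$, and $G'$ is a region $\{|\arg\ka|\le\pi/12,\ |\ka|\ge K_1\}$. An \emph{approximant of order} $\sigma>0$ of $m$ is a function $A$, analytic and polynomially bounded in some $G'$, such that $m-A=O(e^{-\sigma\re\zeta})$ on the rays. Analytic approximants of a similar kind are used in \cite{KKZ}.

\begin{lemma}\label{Lapp}
For $m\in\mathcal H$, $T^*(m)$ is the supremum of the orders of the approximants of $m$.
\end{lemma}

\noindent\textbf{Proof.}
Put $\zeta_\lambda=8|\lambda|^{3/2}$. If $0<\sigma<T^*(m)$, let
\[
A=m+\int_{\lambda<-1}\frac{e^{\sigma(\zeta_\lambda-\zeta)}}{\lambda+z}\,d\rho(\lambda).
\]
The estimate on the rays is clear. By \eqref{herg}, the part $\lambda<-1$ of $\rho$ enters $A$ through the kernel $(e^{\sigma(\zeta_\lambda-\zeta)}-1)/(\lambda+z)$. This kernel is analytic in $G'$ and bounded by $C(|\ka|+|\lambda|^{1/2})e^{\sigma\zeta_\lambda}$. So $A$ is an approximant of order $\sigma$.

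Conversely, let $A$ be an approximant of order $\sigma$. For $0<s<\sigma$ and $\varepsilon>0$, put $f=(\ka-K_1)^2\exp(s\zeta-\varepsilon\zeta^{3/2})$. Equation \eqref{herg} and Cauchy's formula give
\[
2\pi\int_{\lambda<-K_1^2}f(|\lambda|^{1/2})\,d\rho(\lambda)=\Big|\int_{\partial G'}f\,(m-A)\,dz\Big| .
\]
The factor $(\ka-K_1)^2$ makes the integrals converge absolutely where $\partial G'$ crosses the real axis. Since $\re\zeta^{3/2}>0$ in $G'$, the right-hand side is bounded uniformly in $\varepsilon$. Monotone convergence gives $T^*(m)\ge s$. \hfill$\Box$

\medskip\noindent\textbf{Proof of Theorem~\ref{T2}.}

\emph{Step 1: necessity.} Let $g_2$ solve the global relation on $[0,T)$. Fix $0\le T_2<T_1<T$, and let $M$ be the solution of Lemma~\ref{LM}. Put $\beta=2BM-2g_1=\zeta+O(|\ka|^{3/2})$. The difference $d=m-M$ satisfies $d_t=\beta d+Bd^2$, so that
\begin{equation}\label{d}
d=\frac{\xi}{1-J\xi},\qquad \xi(t)=d(0)\,e^{\int_0^t\beta},\qquad J(t)=\int_0^tB(s)\,e^{-\int_s^t\beta}ds .
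\end{equation}
In $G$ we have $J=O(|\ka|^{-1})$ and $J(T_1)=(1+o(1))/(2\ka)$.

Let $\pi/24\le\arg\ka\le\pi/8$. If $d\not\equiv0$, then
\[
\frac1{\xi(T_1)}=\frac1{d(T_1)}+J(T_1)=\frac1{2\ka}\Big(\frac{m(T_1)+\ka}{m(T_1)-\ka}+o(1)\Big).
\]
Since $\im m(T_1)>0$, we have $|m(T_1)+\ka|\ge\im\ka$. Hence the modulus of the quotient is bounded below, and $\xi(T_1)=O(|\ka|)$. For every $\sigma<T_1-T_2$ we conclude that
\begin{equation}\label{dest}
|\xi|+|d|+|d_t|\le Ce^{-\sigma\re\zeta},\qquad 0\le t\le T_2,\quad \pi/24\le|\arg\ka|\le\pi/8,
\end{equation}
for large $|\ka|$. Taking $T_2=0$, we see that $M(0)$ is an approximant of $m_0$ of every order less than $T_1$. Lemma~\ref{Lapp} gives $T\le T^*$.

We record one more consequence. Combine \eqref{dest} with Lemma~\ref{LM}, and apply the Phragm\'en--Lindel\"of theorem between $\arg\ka=\pi/8$ and $\arg\ka=\pi/4$. This shows that $m(t)\in\mathcal H$, uniformly for $t\le T_2$.

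\emph{Step 2: uniqueness.} Let $g_2$ and $\tilde g_2$ be two solutions. Since $m(t)\in\mathcal H$, it suffices to show that they agree near $t=0$. Fix $0<T_2<T_1<T$, and rescale with a large parameter $K$, so that the data are normalized on the rescaled interval $[0,K^3T_1]$.

In the rescaled variables, define $m^\natural$ on $\Omega$ to be $M$ between the rays and $m$ outside them. It solves \eqref{ric} off the rays, and $|\ka|^{1/2}|m^\natural-\ka|\le1$ for large $K$. Its jump across the rays is $d$. Let $H(t,\zeta)$ be the Cauchy integral in $\zeta$ of this jump, taken over the part $|\ka|\ge1$ of the rays, so that $m^\natural-H$ is analytic in $\Omega$. When $\zeta$ is close to a ray, we deform the contour within the sectors of \eqref{dest}. This gives, for some $\delta>0$ independent of $K$,
\[
|H|+|H_t|\le Ce^{-\delta K^3}|\zeta|^{-1},\qquad 0\le t\le K^3T_2 .
\]
The function $\hat\nu$ associated with $m^\natural-H$ is bounded in $X$ by an absolute constant. It satisfies the equation of Proposition~\ref{PV}(a) with
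\[
P=\zeta H-H_t+F(\hat\nu+H)-F(\hat\nu),\qquad \|P\|_1\le Ce^{-\delta K^3}.
\]
Here $P$ is analytic because all the other terms of that equation are.

Make the same construction for $\tilde g_2$. At $t=0$, the functions $m^\natural$ and $\tilde m^\natural$ coincide outside the rays. Between the rays their difference is $M(0)-\tilde M(0)$. In the original variables this is $O(e^{-\sigma\re\zeta})$ on the rays by \eqref{dest}, and hence between them by the Phragm\'en--Lindel\"of theorem. After decreasing $\delta$, the two initial values of $\hat\nu$ thus differ by $O(e^{-\delta K^3})$ in $X$.

Proposition~\ref{PV}(b) now bounds the difference at later times. Integrate the two differential equations at the point $\zeta=200$ and return to the original time variable. We find
\[
\Big|\int_0^t(g_2-\tilde g_2)\,ds\Big|\le CK^4e^{(C_0t-\delta)K^3},\qquad t\le T_2 .
\]
Letting $K\to\infty$ proves that $g_2=\tilde g_2$ for $t<\min(T_2,\delta/C_0)$.

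\emph{Step 3: existence up to a fixed fraction of $T^*$.} Let $T^*>0$. For $K=1,2,4,\dots$ put
\[
m_0^K=m_0+\int_{\lambda<-K^2}\frac{d\rho(\lambda)}{\lambda+z}.
\]
This is a Herglotz function whose measure is the restriction of $\rho$ to $[-K^2,\infty)$. By the Phragm\'en--Lindel\"of theorem, $m_0^1-\ka=O(|\ka|^{-1/2})$ in $|\arg\ka|\le\pi/4$, $|\ka|\ge2$. For $|\ka|\ge2K$ we have $m_0^K-m_0^1=O(|z|^{-1})$ uniformly in $K$.

Fix a bounded time interval, and rescale with $\Lambda=2K$. For large $K$ the data are normalized, and both $m_0^K$ and $m_0^{2K}$ become elements of $\mathcal W$ with $\|m-\ka\|\le1$. Their difference has norm at most
\[
C\rho\big((-\infty,-K^2)\big)\le Ce^{-8\sigma K^3},\qquad\text{for any }\sigma<T^* .
\]
Proposition~\ref{PW} gives solutions $g_2^K$ and $g_2^{2K}$, which do not depend on the rescaling by Step~2. The corresponding functions $\nu$ are bounded in $X$ by an \emph{absolute} constant for all times. Therefore Proposition~\ref{PV}(c) holds with an absolute constant $C_0$. In the original variables it reads
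\[
|g_2^{2K}(t)-g_2^K(t)|\le CK^4(K^3t)^{-5/6}\exp\big(8K^3(C_0t-\sigma)\big).
\]
Thus $t^{5/6}g_2^K$ converges uniformly on bounded intervals $(0,t_1]$ with $t_1<T^*/C_0$. Call the limit $t^{5/6}g_2$.

Equation \eqref{ric} is the projective form of a linear system. So $m^K(t,z)$ converges, in the spherical metric, to the solution $m(t,z)$ associated with $g_2$ and $m_0$. The limit is either Herglotz or a constant in $\mathbb R\cup\{\infty\}$. The last assertion of Lemma~\ref{LM} excludes a constant. Hence the global relation is solvable on $[0,T^*/C_0)$.

\emph{Step 4: continuation.} Let $g_2$ be a solution on $[0,T)$. We claim that
\begin{equation}\label{loss}
T^*(m(t))\ge T^*-t,\qquad 0<t<T .
\end{equation}
Use Step~1 with $T_2=t$. Let $A$ be an approximant of $m_0$ of order $\sigma\in(t,T^*)$, and put
\[
\hat\xi=(A-M(0))\,e^{\int_0^t\beta}.
\]
This function is analytic in some $G'$, and it grows at most like $e^{C|\zeta|}$. On the rays, $\hat\xi-\xi(t)=O(e^{-\sigma'\re\zeta})$ for every $\sigma'<\sigma-t$. By \eqref{dest}, $\hat\xi$ is bounded on the rays. It is therefore bounded in $G'$, which has opening $\pi/2$ in the $\zeta$-plane. Since $J=O(|\ka|^{-1})$, the function
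\[
M(t)+\frac{\hat\xi}{1-J(t)\hat\xi}
\]
is analytic and polynomially bounded in $G'$ for large $|\ka|$. By \eqref{d}, it is an approximant of $m(t)$ of order $\sigma'$. Lemma~\ref{Lapp} gives \eqref{loss}.

Finally, let $[0,T)$ be the maximal interval of existence, and suppose that $T<T^*$. Apply Step~3 to $m(t)\in\mathcal H$, with $t$ close to $T$. By \eqref{loss}, we obtain a solution up to the time $t+(T^*-t)/C_0>T$. By Step~2 it agrees with $g_2$ on $(t,T)$, so it extends $g_2$. This contradiction shows that $T=T^*$. \hfill$\Box$

\section{Conclusion}\label{concl}

For KdVII, the solvability of the global relation is decided by the negative spectrum of the initial condition alone. When this spectrum is bounded below, the generalized Dirichlet to Neumann map is defined for all time by \eqref{V} and \eqref{g2}. Bounded boundary conditions with bounded first derivatives then produce a boundary value $g_2$ that remains bounded as $t\to\infty$.

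Two limitations should be stated. When $L_0$ is unbounded below, Theorem~\ref{T2} concerns the global relation only; we have not constructed $q(x,t)$ for $x>0$ in that case. Also, the method does not apply to KdVI. For that equation the sectors in which \eqref{ric} is unstable adjoin the continuous spectrum, and the term $\gamma^2$ in \eqref{Y1} has the opposite sign.

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix A\quad Lax pair, Weyl function and the ``inverse'' problem}

Equation \eqref{kdv} is the compatibility condition of
\begin{equation}\label{lax}
\psi_{xx}=(q+z)\psi,\qquad \psi_t=B\psi_x-\tfrac12B_x\psi,\qquad B=4z-2q-c .
\end{equation}
The function $m=-\psi_x/\psi$ satisfies $m_x=m^2-q-z$ and $m_t=(Bm+\frac12B_x)_x$. At $x=0$ these equations give \eqref{ric}. We use the following known results.

\begin{itemize}
\item[(F1)] An operator that is bounded below is in the limit point case \cite{Ha}. If potentials converge in $L^1_{\loc}[0,\infty)$ to one in the limit point case, then their Weyl functions converge. This follows from the convergence of the Weyl discs.
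\item[(F2)] The Weyl function determines the potential (Borg--Marchenko; see \cite{Si}).
\item[(F3)] Let $\rho_{\rm f}=\pi^{-1}\lambda_+^{1/2}d\lambda$ be the free spectral measure. Let $\rho\ge0$ have support that is bounded below and contains an interval, and let $\int(1+|\lambda|)\,d|\rho-\rho_{\rm f}|<\infty$. Then $\rho$ is the Dirichlet spectral measure of a continuous potential (Gelfand--Levitan; see \cite{Le}).
\item[(F4)] If $q_0\in C_c^\infty[0,\infty)$ is compatible to all orders with the smooth functions $g_0,g_1$, then \eqref{kdv} has a global regular solution with these data \cite{Fam}.
\end{itemize}
By \eqref{herg}, a Herglotz function is polynomially bounded on any set at a positive distance from $-\operatorname{supp}\rho$. This justifies our uses of the Phragm\'en--Lindel\"of theorem.

\subsection*{A.1 The ``direct'' spectral problem}

The following is a uniform version of classical asymptotics \cite{At}.

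\medskip\noindent\textbf{Lemma A.1.} {\it Let $q\in L^2_{\loc}[0,\infty)$. Let $\theta$ be a smooth real function supported in $[0,1)$ and equal to $1$ near $0$. Then
\[
m=\ka+\int_0^1q\,\theta^2e^{-2\ka x}dx+O(|\ka|^{-2})=\ka+O(|\ka|^{-1/2})
\]
for $\pi/24\le\arg\ka\le\pi/4$, $|\ka|\ge2$. If $L\ge-2$, the same holds on $\Omega$. The constants depend on $q$ only through $\|q\|_{L^2(0,1)}$.}

\medskip\noindent\textbf{Proof.}
In both regions $(L+z)^{-1}$ has norm at most $C/|z|$. Let $f=\theta e^{-\ka x}$ and $y=-f''+(q+z)f$. Then $\|y\|_{L^2}\le C(1+\|q\|_{L^2(0,1)})$, and $\psi=f-(L+z)^{-1}y$ is the Weyl solution with $\psi(0)=1$. Green's formula gives
\[
m-\ka=\int y\psi=\int yf+O(|z|^{-1}).
\]
Finally, $\int yf$ differs from $\int qf^2$ by an exponentially small term. \hfill$\Box$

\subsection*{A.2 The global relation}

For bounded solutions the next lemma is due to Sakhnovich \cite{Sa}.

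\medskip\noindent\textbf{Lemma A.2.} {\it Let $q$ be a smooth real solution of \eqref{kdv} on $[0,\infty)\times[t_0,t_1]$ with $L(t)\ge-a^2$, $a>0$. Then its Weyl function satisfies \eqref{ric}.}

\medskip\noindent\textbf{Proof.}
By (F1), $m$ is continuous in $t$. Let $D(\ka)$ be $m(t_1)-m(t_0)$ minus the integral over $[t_0,t_1]$ of the right-hand side of \eqref{ric}. It is analytic and polynomially bounded in $\re\ka\ge a+1$.

Fix $R$, and let $\ka$ be large with $\arg\ka=\pi/12$. Solve \eqref{lax} with $-\psi_x/\psi=\ka$ at the point $(R,t_1)$, and put $M=-\psi_x/\psi$. Lemma~\ref{LM}, applied on the line $x=R$, shows that $\im M(R,t)>0$. Thus $M(0,t)$ lies in the Weyl disc of the interval $[0,R]$, as does $m(t)$. The radius of this disc is $O(e^{-R\re\ka})$, uniformly in $t$. Since $M(0,t)$ solves \eqref{ric} and $R$ is arbitrary, $D$ decays faster than every exponential along this ray. By the Phragm\'en--Lindel\"of theorem, $D\equiv0$. The same argument applies to every subinterval of $[t_0,t_1]$. \hfill$\Box$

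\subsection*{A.3 The ``inverse'' spectral problem}

\noindent\textbf{Lemma A.3.} {\it Let $m_0\in\mathcal W$. There are $q_0^{(n)}\in C_c^\infty[0,\infty)$, compatible to all orders with $g_0,g_1$, whose operators satisfy $L_0^{(n)}\ge-1-1/n$, and such that
\[
m_0^{(n)}\to m_0\ \text{ pointwise},\qquad \|m_0^{(n)}-\ka\|\le C\|m_0-\ka\|+1 .
\]
If $m_0$ is the Weyl function of $q_0\in L^2_{\loc}$, we can also arrange that $q_0^{(n)}\to q_0$ in $L^2_{\loc}$.}

\medskip\noindent\textbf{Proof.}
Suppose first that $m_0$ comes from $q_0$, and let $a=1+1/n$. The Weyl solution at $z=a$ has no zeros. So $q_0=w^2-w'-a$, with $w=-\psi_x/\psi\in H^1_{\loc}[0,\infty)$. Choose a smooth $w_n$ that is close to $w$ in $H^1(0,n)$ and equals $\sqrt a$ for large $x$. Put $q_0^{(n)}=w_n^2-w_n'-a$. Then
\[
L_0^{(n)}+a=(-\partial_x+w_n)(\partial_x+w_n)\ge0 .
\]
By Borel's lemma, the derivatives of $w_n$ of order at least one at $x=0$ can be prescribed at the cost of an arbitrarily small change in $H^1$. So $q_0^{(n)}$ can be given any Taylor series. A compatible series is obtained by solving \eqref{kdv} formally in powers of $x$ with the boundary values $g_0,g_1,0$. We may therefore assume that $q_0^{(n)}$ is compatible and tends to $q_0$ in $L^2_{\loc}$. Lemma~A.1 for large $\ka$, and (F1) with Vitali's theorem for bounded $\ka$, give $\|m_0^{(n)}-m_0\|\to0$.

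For a general $m_0\in\mathcal W$ and large $n$, define
\[
(U_nf)(z)=\frac n{n-z}\big(f(z)-f(n)\big).
\]
These operators are uniformly bounded on $X$. This is clear for $|z-n|\ge n/4$, and it follows from the maximum principle for $|z-n|<n/4$. Put $m_n=\ka+U_n^3(m_0-\ka)$. Then $\|m_n-\ka\|\le C\|m_0-\ka\|$, and $m_n\to m_0$ pointwise on $\Omega$. By \eqref{herg},
\[
m_n=\ka-\int\frac{\omega_n(\lambda)}{\lambda+z}\,d(\rho-\rho_{\rm f}),\qquad \omega_n=\Big(\frac n{n+\lambda}\Big)^3 .
\]
Thus $m_n$ is Herglotz, with the nonnegative measure $\omega_n\rho+(1-\omega_n)\rho_{\rm f}$. By Vitali's theorem, $m_n\to m_0$ for all nonreal $z$ as well.

By (F3), this measure belongs to a continuous potential, and $L\ge-1$ by Parseval's identity. The Weyl function of this potential has the same measure as $m_n$, and both are $\ka+o(1)$, so they coincide. Apply the first part to each $m_n$ and take a diagonal sequence. \hfill$\Box$

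\section*{Appendix B\quad The linear limit}

Let $c=0$, $q_0=0$ and $g_0(0)=g_1(0)=0$. Then $\nu(0)=0$, and to first order $F=-\dot g_0\zeta^{-1/3}-\dot g_1\zeta^{-2/3}$. By Hankel's formula, the linear part of \eqref{g2} is
\[
g_2(t)=-\frac1{\Gamma(\frac13)}\int_0^t\frac{\dot g_0(s)\,ds}{(t-s)^{2/3}}-\frac1{\Gamma(\frac23)}\int_0^t\frac{\dot g_1(s)\,ds}{(t-s)^{1/3}} .
\]
This agrees with the map for $q_t=q_{xxx}$. Indeed, the two decaying solutions with time dependence $e^{pt}$ have the spatial exponents $p^{1/3}e^{\pm2\pi i/3}$, and both satisfy $q_{xx}=-p^{2/3}q-p^{1/3}q_x$.

\end{document}
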